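\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Complete families of hyperk\"ahler manifolds]{Wall classes, small boundaries, and complete families of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
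We prove that every deformation class of hyperk\"ahler manifolds with $b_2\geq 6$ contains a non-isotrivial smooth projective family over a complete curve whose very general fibre has Picard number one. More precisely, for infinitely many polarizations, the moduli space has a projective compactification with boundary of codimension at least two. We deduce that any two manifolds in the class with an isotropic divisor class are joined by a chain of two complete families. We also construct complete families of dimension $\lfloor b_2/2\rfloor-4$, and we show that the largest dimension of a complete family of generalized Kummer type is two.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Complete subvarieties of moduli spaces}
Must a non-isotrivial family of projective hyperk\"ahler manifolds over a complete base have singular fibres? The moduli space of polarized hyperk\"ahler manifolds is open in an orthogonal modular variety. The latter contains many complete subvarieties, since its Baily--Borel boundary has dimension at most one. However, the polarization fails in general to be ample along a divisor, and complete intersections cannot avoid this divisor.

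\smallskip
For K3 surfaces, Borcherds, Katzarkov, Pantev, and Shepherd-Barron \cite{BKPS} showed that the answer depends on the polarization: there is no complete curve in degree two, whereas Kummer surfaces give complete curves in degree $28$. Debarre and Macr\`i \cite{DM} extended this construction to all large degrees, and to manifolds of $\mathrm{K3}^{[m]}$-type and of generalized Kummer type with various polarizations. These families are built out of families of abelian surfaces, and they lie in Noether--Lefschetz loci. To the best of our knowledge, the following questions have remained open in dimension at least four. Does every deformation class contain a complete family? Can such a family pass through a general point of the moduli space? How large can its dimension be?

\subsection{Complete curves in every deformation class}
Our main result answers the first two questions when $b_2\geq6$. It covers the two deformation classes of O'Grady, as well as any class with $b_2\geq 6$ which is yet to be discovered.

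\begin{thm}[Theorem \ref{thm:curves}]
\label{intro:curves}
Fix a deformation class of hyperk\"ahler manifolds with $b_2\geq6$. For polarizations $h$ of infinitely many degrees, the moduli space $M_h$ of smooth polarized manifolds has a projective compactification whose boundary has codimension at least two. Every finite subset of $M_h$ then lies on an irreducible complete curve in $M_h$.
\end{thm}

The polarizations in question are singled out by two congruence conditions on their degree, see Definition \ref{def:admissible}. These conditions are flexible enough to give a projective counterpart of the connectedness of the moduli space by twistor lines:

\begin{thm}[Theorem \ref{thm:chain}]
\label{intro:chain}
Let $X_1$ and $X_2$ be deformation equivalent projective hyperk\"ahler manifolds with $b_2\geq6$. Assume that each of them has a non-zero isotropic divisor class, as is the case if the Picard numbers are at least five. Then, there are two smooth projective families over complete curves which have a fibre in common, and which contain $X_1$ and $X_2$ respectively.
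\end{thm}

The proof of Theorem \ref{intro:curves} has an analytic and an arithmetic part. In Section \ref{sec:boundary}, we compactify the complement of an arithmetic hyperplane arrangement by means of Poincar\'e series with poles along the arrangement. The dimension of the boundary is governed by the deepest intersections of the hyperplanes. The idea of this compactification is due to Looijenga \cite{Loo}, who describes its boundary in detail. We only need a bound on the dimension, which we prove directly. In Section \ref{sec:polarizations}, we show that the three kinds of intersections which could produce a boundary divisor correspond to quadratic forms of signature $(3,0)$, $(3,1)$, and $(3,2)$ and of bounded discriminant. All of them are excluded by a suitable choice of the polarization, the first by Hilbert reciprocity and the other two by an inert prime. The only information on the walls which enters is the bound on their squares due to Amerik and Verbitsky \cite{AVcone}.

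\subsection{Complete families of higher dimension}
In Section \ref{sec:rescaled}, we use sublattices whose quadratic form is divisible by a large prime. Congruence conditions have been used in a similar way by Toledo \cite{Tol} to make hyperplanes disjoint, and by Amerik and Verbitsky \cite{AVaut} to find sublattices without wall classes. Denote by $\mu$ the largest dimension of a complete family in a given deformation class.

\begin{thm}[Theorems \ref{thm:higher} and \ref{thm:kummer}]
\label{intro:higher}
For every integer $\rho$ with $5\leq\rho\leq b_2/2$, there is a complete family of dimension $\rho-4$ whose very general fibre has Picard number $\rho$. If $b_2\geq8$, then $\mu\geq2$. For manifolds of generalized Kummer type, $\mu=2$.
\end{thm}

This answers the third question for the generalized Kummer type. For the other known types, we obtain only bounds: $2\leq\mu\leq3$ for $\mathrm{OG6}$, $7\leq\mu\leq18$ for $\mathrm{K3}^{[m]}$, and $8\leq\mu\leq19$ for $\mathrm{OG10}$.

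\section{Main definitions}
\label{sec:definitions}
We work over $\C$. A \textit{hyperk\"ahler manifold} is an irreducible holomorphic symplectic manifold, here of dimension at least four. We fix a deformation class with $b\coloneqq b_2\geq6$, and we let $\Lambda$ be its Beauville--Bogomolov lattice, which has signature $(3,b-3)$. We write $v^2\coloneqq(v,v)$.

\smallskip
Fix a connected component $\mathfrak{M}$ of the moduli space of marked manifolds. Its monodromy group $\Mon$ has finite index in $\mathrm{O}(\Lambda)$ by \cite{Ver,BL}. For a primitive class $h\in\Lambda$ with $h^2>0$, the set
\[
\{[z]\in\p(h^\perp_\C)\mid z^2=0,\ (z,\overline z)>0\}
\]
has two connected components. Let $\D_h$ be the one over which $h$ lies in the positive cone of the members of $\mathfrak M$, and let $\Gamma_h\subseteq\Mon$ be the stabilizer of $h$. Denote by $M_h$ the coarse moduli space of the polarized manifolds which admit a marking in $\mathfrak M$ sending the polarization to $h$. It only depends on the $\Mon$-orbit of $h$.

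\smallskip
The following statement collects the results on hyperk\"ahler manifolds that we need. It combines the surjectivity of the period map \cite{Huy}, the global Torelli theorem \cite{Ver,Mar}, the description of the K\"ahler cone \cite{AVrat,Mon}, and the boundedness of wall classes \cite{AVcone}.

\begin{thm}
\label{thm:known}
There are a $\Mon$-stable set $\Delta=-\Delta$ of primitive vectors of $\Lambda$, called wall classes, and an integer $C\geq1$ with the following properties.
\begin{enumerate}
\item Every $\delta\in\Delta$ satisfies $-C\leq\delta^2<0$.
\item For every point of the period domain, the K\"ahler cones of the members of $\mathfrak M$ with this period are the connected components of the complement, in the positive cone, of the hyperplanes $\delta^\perp$ with $\delta\in\Delta$ of type $(1,1)$.
\item The period map is an isomorphism of quasi-projective varieties
\[
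M_h\simeq\Gamma_h\Big\backslash\Big(\D_h\setminus\bigcup_{\delta\in\Delta\cap h^\perp}\delta^\perp\Big).
\]
\end{enumerate}
\end{thm}

\begin{defn}
A \textit{complete family} is a smooth polarized family $\mathcal X\rightarrow B$ of hyperk\"ahler manifolds over an irreducible projective variety $B$, such that the classifying map from $B$ to the moduli space is finite. Its \textit{dimension} is $\dim B$.
\end{defn}

\begin{rmk}
\label{rmk:stack}
The variety $M_h$ is the coarse space of a separated Deligne--Mumford stack of finite type. Such a stack admits a finite surjective morphism from a scheme \cite[Thm.\ 16.6]{LMB}. Hence, every irreducible complete subvariety of $M_h$ is the image of the base of a complete family.
\end{rmk}

\section{Hyperplane arrangements and small boundaries}
\label{sec:boundary}
In this section, $L$ is any lattice of signature $(2,n)$ with $n\geq3$. Let $\D$ be a component of its period domain, and let $\Gamma\subseteq\mathrm O(L)$ be a subgroup of finite index preserving $\D$. Let $\Sigma\subseteq L$ be a $\Gamma$-stable set of vectors satisfying $-C\leq\delta^2<0$. It consists of finitely many orbits, so
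\[
U\coloneqq\Gamma\Big\backslash\Big(\D\setminus\bigcup_{\delta\in\Sigma}\delta^\perp\Big)
\]
is Zariski open in $\Gamma\backslash\D$.

\begin{defn}
For $j=0,1,2$, let $k_j$ be the largest rank of a negative definite sublattice, possibly zero, which is spanned by elements of $\Sigma$ and is orthogonal to a totally isotropic subspace of $L_\Q$ of dimension $j$. We set $k_j\coloneqq-\infty$ if there is no such subspace.
\end{defn}

Note that $k_j\leq n-j$. The aim of this section is to prove the following:

\begin{thm}
\label{thm:boundary}
There is a projective variety $\overline U$ containing $U$ as a dense open subset, such that
\[
\dim(\overline U\setminus U)\leq\max\{k_0-1,\ k_1,\ k_2+1\}.
\]
\end{thm}

We will compute the points of the boundary as limits along arcs. Let $\gamma$ be a holomorphic map from a punctured disc with coordinate $t$ to $\Gamma\backslash\D$. We recall the normal form of $\gamma$ given by the nilpotent orbit theorem \cite{Sch}. After extracting a root of $t$, shrinking the disc, and rescaling $t$, one of the following holds.

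\smallskip
\noindent\textit{Interior arcs.} The map $\gamma$ is induced by a map $z(t)$ to the cone over $\D$ which is holomorphic also at $t=0$.

\smallskip
\noindent\textit{Cuspidal arcs.} There are isotropic vectors $e,e'\in L_\Q$ with $(e,e')=1$ for which $\gamma$ has the following description. The space $W\coloneqq\langle e,e'\rangle^\perp$ has signature $(1,n-1)$, and $\D$ consists of the classes of the vectors
\begin{equation}
\label{eq:tube}
z=e'+w-\tfrac12w^2e,\qquad w\in W_\C,\quad \operatorname{Im}w\in\mathcal C,
\end{equation}
where $\mathcal C$ is a component of the positive cone of $W_\R$. The point $\gamma(t)$, for $t=\exp(2\pi i\tau)$, is given by
\[
w=w_0(t)+\tau y.
\]
Here, $y$ is a non-zero rational vector in $\overline{\mathcal C}$, the map $w_0$ is holomorphic at $t=0$, and $\operatorname{Im}w_0(0)\in\mathcal C$. The logarithm of the monodromy is $v\mapsto(v,e)y-(v,y)e$. The cases $y^2=0$ and $y^2>0$ are the degenerations of type II and III.

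\smallskip
For both kinds of arcs, we set $\tau=is$ and $t=\exp(-2\pi s)$, and we let the real number $s$ tend to $+\infty$. Fix a Euclidean norm $\|\cdot\|$ on $L_\R$. The symbol $\lesssim$ denotes an inequality up to a positive factor which may depend on the arc, but not on $s$ or on $\delta$.

\begin{lem}
\label{lem:estimate}
For all sufficiently large $s$ and all $\delta\in\Sigma$, we have
\[
\|\delta\|\lesssim(1+|(\delta,z)|)^2.
\]
Along a cuspidal arc, $(\delta,z)$ converges if $\delta$ is orthogonal to $e$ and $y$, and it tends to infinity otherwise.
\begin{proof}
Set $B\coloneqq1+|(\delta,z)|$. The quadratic form $v\mapsto4|(v,z)|^2/(z,\overline z)-v^2$ is positive definite on $L_\R$. Along an interior arc, it varies in a compact set of such forms, so that $\|\delta\|\lesssim B$.

\smallskip
Consider now a cuspidal arc. For $\xi,\eta,\eta'\in W_\R$, define
\[
Q_\xi(\eta,\eta')\coloneqq2(\xi,\eta)(\xi,\eta')-\xi^2(\eta,\eta').
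\]
Assume that $\eta,\eta'\in\overline{\mathcal C}$. Choose a plane of signature $(1,1)$ containing them, with coordinates in which the quadratic form is $2x_1x_2$ and $\mathcal C$ cuts out the positive quadrant. If $\xi_\perp$ is the component of $\xi$ orthogonal to this plane, then
\[
Q_\xi(\eta,\eta')=2\xi_1^2\eta_2\eta_2'+2\xi_2^2\eta_1\eta_1'-\xi_\perp^2(\eta,\eta')\geq0.
\]
Moreover, this expression is positive definite in $\xi$ if $\eta=\eta'\in\mathcal C$.

From now on, let $\eta\coloneqq\operatorname{Im}w=\eta_0+sy$, where $\eta_0\coloneqq\operatorname{Im}w_0(t)$ stays in a compact subset of $\mathcal C$. By bilinearity,
\begin{equation}
\label{eq:monotone}
\|\xi\|^2\lesssim Q_\xi(\eta_0,\eta_0)\leq Q_\xi(\eta,\eta),\qquad s^2Q_\xi(y,y)\leq Q_\xi(\eta,\eta).
\end{equation}
We also have $s\lesssim\eta^2$, and $\operatorname{Re}w$ is bounded. Write $\delta=\alpha e+\beta e'+u$ with $u\in W$. The denominators of $\alpha$, $\beta$, and $(u,y)$ are bounded.

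\smallskip
Assume first that $\beta\neq0$. Then,
\[
(\delta,z)=-\frac\beta2(\xi+i\eta)^2+\frac{\delta^2}{2\beta},\qquad\text{where }\xi\coloneqq\operatorname{Re}w-\frac u\beta.
\]
The last summand is bounded, and
\[
|(\xi+i\eta)^2|^2=(\xi^2)^2+(\eta^2)^2+2Q_\xi(\eta,\eta).
\]
Hence, $|\beta|(s+\|\xi\|)\lesssim B$. In particular, $(\delta,z)$ tends to infinity. Moreover, $|\beta|\lesssim B$ and $\|u\|\lesssim B$, and the equality $\alpha=(\delta^2-u^2)/2\beta$ gives $|\alpha|\lesssim B^2$.

\smallskip
Assume now that $\beta=0$. Then, $-C\leq u^2<0$ and
\[
(\delta,z)=\alpha+(u,w_0(t))+is(u,y).
\]
This proves the assertion on the limits. The imaginary part gives $|(u,\eta)|\leq B$. The second inequality of \eqref{eq:monotone}, applied to $\xi=u$, yields
\[
2s^2(u,y)^2\leq2B^2+C(\eta^2-s^2y^2)=2B^2+O(s).
\]
If $(u,y)\neq0$, it is bounded away from zero, so the term $O(s)$ is at most $s^2(u,y)^2$ for large $s$. In all cases, we get $s|(u,y)|\leq2B$, and therefore $|(u,\eta_0)|\leq3B$. Thus, $\|u\|^2\lesssim Q_u(\eta_0,\eta_0)\lesssim B^2$. Finally, the real part of $(\delta,z)$ gives $|\alpha|\lesssim B$.
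\end{proof}
\end{lem}

Set $l\coloneqq2n+6$ and consider the Poincar\'e series
\[
P_j(z)\coloneqq\sum_{\delta\in\Sigma}(\delta,z)^{-jl},\qquad j\geq1.
\]
By Lemma \ref{lem:estimate}, the terms outside of a fixed finite set are bounded along a given arc by a constant multiple of $\|\delta\|^{-(n+3)}$, which is summable over $L\setminus\{0\}$. We may therefore pass to the limit term by term. The same bound holds on compact subsets of the cone over $\D$. Hence, $P_j$ is a meromorphic automorphic form of weight $jl$ with poles only along the hyperplanes $\delta^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
A negative definite sublattice of $L$ contains at most $(2\sqrt C+1)^n$ elements of $\Sigma$, because distinct lattice vectors have distance at least one. Let $K$ be an integer larger than this number. Choose a multiple $\kappa$ of $K!\,l$ such that a basis $F_0,\ldots,F_r$ of the holomorphic automorphic forms of weight $\kappa$ embeds the Baily--Borel compactification \cite{BB}. Define
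\[
\Phi\coloneqq\big[F_0:\cdots:F_r:P_1^{\kappa/l}:P_2^{\kappa/2l}:\cdots:P_K^{\kappa/Kl}\big]\colon U\longrightarrow\p^{r+K}.
\]
The Baily--Borel compactification is normal, and its boundary has codimension at least two. Meromorphic functions on $\Gamma\backslash\D$ are therefore rational, and $\Phi$ is algebraic. It is a locally closed embedding, since this is already true for its first $r+1$ coordinates. Let $\overline U$ be the closure of its image.

\smallskip
Let $p\in\overline U\setminus U$, and choose an arc $\gamma$ in $U$ along which $\Phi$ tends to $p$. Set
\[
\Sigma_0\coloneqq\{\delta\in\Sigma\mid(\delta,z)\rightarrow0\}.
\]
We claim that $\Sigma_0$ spans a negative definite sublattice. For an interior arc, this holds because $\Sigma_0$ is orthogonal to a point of $\D$. For a cuspidal arc, set $I\coloneqq\langle e\rangle$ if $y^2>0$, and $I\coloneqq\langle e,y\rangle$ if $y^2=0$. The form on $\langle e,y\rangle^\perp$ is negative semidefinite with radical $I$. On this space, we have the linear form
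\[
\varphi(v)\coloneqq\lim_{s\to\infty}(v,z).
\]
It satisfies $\varphi(e)=1$, and $\operatorname{Im}\varphi(y)>0$ if $y^2=0$. Hence, it is injective on $I_\R$. As it vanishes on $\Sigma_0$, the span of $\Sigma_0$ meets $I$ trivially, and the claim follows. In particular, $|\Sigma_0|\leq K$.

Recall also that the $F_i(z)$ have finite limits which are not all zero. For a cuspidal arc normalized as in \eqref{eq:tube}, these limits are the values of the $F_i$ on the Baily--Borel boundary component attached to $I$. They are constants if $y^2>0$, and holomorphic functions of $\varphi(y)$ if $y^2=0$.

\smallskip
Assume that $\Sigma_0\neq\emptyset$. Let $V\subseteq\C^{\Sigma_0}$ be the Zariski closure of the set of vectors $(f(\delta)^{-1})_{\delta\in\Sigma_0}$, where $f$ runs over the linear forms which vanish at no element of $\Sigma_0$. This is a cone of dimension at most $k_0$. The number $\nu\coloneqq\max_{\delta\in\Sigma_0}|(\delta,z)|^{-1}$ tends to infinity. Along a sequence of values of $s$, the vector $(\nu^{-1}(\delta,z)^{-1})_{\delta\in\Sigma_0}$ converges to some non-zero $x\in V$. Then,
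\[
\nu^{-\kappa}F_i(z)\rightarrow0,\qquad\nu^{-jl}P_j(z)\rightarrow\sum_{\delta\in\Sigma_0}x_\delta^{jl}.
\]
By Newton's identities, these power sums cannot vanish for all $j=1,\ldots,K$ at a non-zero vector. They therefore define a morphism $\p(V)\rightarrow\p^{r+K}$ whose image contains $p$. This image has dimension at most $k_0-1$.

\smallskip
Assume that $\Sigma_0=\emptyset$. The arc is then cuspidal, as otherwise it would converge in $U$. Set $\Sigma_1\coloneqq\Sigma\cap\langle e,y\rangle^\perp$, and let $S$ be the span of $I$ and $\Sigma_1$. Elements of $\Sigma_1$ which give a basis of $S/I$ span a negative definite lattice orthogonal to $I$. Thus, $\dim S\leq\dim I+k_{\dim I}$. By Lemma \ref{lem:estimate},
\begin{equation}
\label{eq:limit}
P_j(z)\rightarrow\sum_{\delta\in\Sigma_1}\varphi(\delta)^{-jl}.
\end{equation}
Let $\Omega$ be the set of linear forms $f$ on $S_\C$ such that $f(e)=1$, $f$ vanishes at no element of $\Sigma_1$, and $\operatorname{Im}f(y)>0$ in case $y^2=0$. Since $S/I$ is definite, $\Sigma_1$ lies in finitely many cosets of $L\cap I$. Hence, $\Omega$ is open in an affine space of dimension $\dim S-1$, and the series in \eqref{eq:limit} define holomorphic functions on it. Together with the limits of the $F_i$, they give a holomorphic map $\Omega\rightarrow\p^{r+K}$ which sends $\varphi|_S$ to $p$. The dimension of $\Omega$ is at most $k_1$ if $y^2>0$, and at most $k_2+1$ if $y^2=0$.

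\smallskip
There are only countably many choices for $\Sigma_0$, $e$, and $y$. The variety $\overline U\setminus U$ is thus covered by countably many holomorphic images of complex spaces of dimension at most $\max\{k_0-1,k_1,k_2+1\}$. This bounds its Hausdorff dimension, and the theorem follows.
\end{proof}

\begin{cor}
\label{cor:complete}
Let $d\geq1$ be such that $\max\{k_0-1,k_1,k_2+1\}<n-d$. Then, every finite subset of $U$ lies on an irreducible complete subvariety of $U$ of dimension $d$.
\begin{proof}
Intersect $\overline U$ with $n-d$ general hypersurfaces of large degree through the given points. The intersection is irreducible by Bertini's theorem, and it misses $\overline U\setminus U$ by Theorem \ref{thm:boundary}.
\end{proof}
\end{cor}

\section{Polarizations and wall classes}
\label{sec:polarizations}
We return to the lattice $\Lambda$ and its wall classes. To obtain complete curves from Corollary \ref{cor:complete}, we have to improve each of the bounds $k_j\leq n-j$ by one.

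\begin{lem}
\label{lem:disc}
There is an integer $D\geq1$ such that $\disc(R^\perp)$ divides $D$ for every negative definite sublattice $R\subseteq\Lambda$ spanned by wall classes, including $R=0$.
\begin{proof}
We may replace $R$ by a sublattice of finite index with a basis of wall classes. Hadamard's inequality gives $|\disc R|\leq C^{b-3}$. The group $\Lambda/(R\oplus R^\perp)$ embeds in $R^\vee/R$, so its order $i$ is at most $|\disc R|$. Hence,
\[
|\disc R^\perp|=i^2\,|\disc\Lambda|/|\disc R|\leq C^{b-3}|\disc\Lambda|.
\]
We can take for $D$ the factorial of the right-hand side.
\end{proof}
\end{lem}

We fix such an integer $D$, and we denote by $v_p$ the $p$-adic valuation.

\begin{defn}
\label{def:admissible}
A primitive class $h\in\Lambda$ with $h^2>0$ is \textit{admissible} if
\begin{enumerate}
\item $h^2$ is divisible by $(2D)^3$, and
\item $v_\ell(h^2)$ is odd for some prime $\ell\equiv-1\pmod{4D}$.
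\end{enumerate}
\end{defn}

\begin{prop}
\label{prop:depth}
Let $h$ be admissible, and set $L\coloneqq h^\perp$, $\Sigma\coloneqq\Delta\cap L$, and $n\coloneqq b-3$. Then, $k_j\leq n-j-1$ for $j=0,1,2$.
\begin{proof}
Suppose that $R\subseteq L$ is negative definite of rank $n-j$, spanned by wall classes, and orthogonal to a totally isotropic subspace $I\subseteq L_\Q$ of dimension $j$. Let $P$ be the orthogonal complement of $R$ in $\Lambda$. It has signature $(3,j)$, its discriminant divides $D$, and it contains $h$ as a primitive vector. Moreover, $I$ lies in the non-degenerate space $h^\perp\cap P_\Q$.

\smallskip
Let $j=0$. We show that the ternary lattice $P$ is isotropic over $\Q_p$ for every prime $p$. If $p\nmid2D$, this holds since $P\otimes\Z_p$ is unimodular. Let $p\mid2D$. As $h$ is primitive, there is $v\in P$ with $v_p((h,v))\leq v_p(\disc P)\leq v_p(D)$. The polynomial $f(t)\coloneqq(h+tv)^2$ satisfies
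\[
v_p(f(0))\geq3v_p(2D)>2v_p(2D)\geq2v_p(f'(0)).
\]
By Hensel's lemma, it has a root $t\in p\Z_p$. The isotropic vector $h+tv$ is non-zero because $h$ is primitive. So, the positive definite form $P$ is anisotropic at exactly one place of $\Q$. This contradicts Hilbert reciprocity, by which a ternary form is anisotropic at an even number of places.

\smallskip
Let $j=1$. Choose a hyperbolic plane $H\subseteq h^\perp\cap P_\Q$ containing $I$, and write $P_\Q=H\oplus G$. The binary space $G$ contains $h$. On the other hand, $P\otimes\Z_\ell$ is unimodular of rank four. It is therefore the sum of a hyperbolic plane and of a unimodular binary lattice $G'$ of discriminant $c\coloneqq|\disc P|$. Since $c$ divides $D$ and $\ell\equiv-1\pmod{4D}$, quadratic reciprocity shows that $-c$ is not a square modulo $\ell$. Hence, $G'$ is anisotropic modulo $\ell$, and the squares of the non-zero vectors of $G'\otimes\Q_\ell$ have even valuation. By Witt cancellation, $G\otimes\Q_\ell\simeq G'\otimes\Q_\ell$. This is impossible, as $v_\ell(h^2)$ is odd.

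\smallskip
Let $j=2$. The four-dimensional space $h^\perp\cap P_\Q$ contains a totally isotropic plane, so it is the sum of two hyperbolic planes. Thus, $h^2$ and $\disc P$ agree up to a rational square. This is again impossible, as $\ell$ does not divide $\disc P$.
\end{proof}
\end{prop}

Admissible classes are easy to find:

\begin{lem}
\label{lem:exist}
Let $N\subseteq\Lambda$ be a primitive non-degenerate sublattice containing a non-zero isotropic vector. Let $\mathcal K\subseteq N_\R$ be a non-empty open cone of vectors of positive square. Then, $\mathcal K$ contains admissible classes of infinitely many degrees.
\begin{proof}
Let $f\in N$ be primitive and isotropic. By Dirichlet's theorem, there are infinitely many primes $\ell\equiv-1\pmod{4D}$ which do not divide $\disc N$. For such a prime, $N\otimes\Z_\ell$ contains a hyperbolic plane, hence a primitive vector $u$ with $u^2=2\ell$. Choose $h_0\in N$ congruent to $f$ modulo $(2D)^3$ and to $u$ modulo $\ell^2$. Adding a large multiple of $(2D)^3\ell^2$ times a vector of $N\cap\mathcal K$, we may assume that $h_0\in\mathcal K$. Write $h_0=ch$ with $h$ primitive and $c\geq1$. Then, $c$ is prime to $2D\ell$. Hence, $(2D)^3$ divides $h^2$, and $v_\ell(h^2)=1$. Letting $\ell$ vary gives infinitely many degrees.
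\end{proof}
\end{lem}

By Meyer's theorem, the lemma applies to $N=\Lambda$. We can now prove the main result.

\begin{thm}
\label{thm:curves}
Let $h$ be admissible. Then, $M_h$ has a projective compactification whose boundary has codimension at least two, and every finite subset of $M_h$ lies on an irreducible complete curve. In particular, there is a one-dimensional complete family whose very general fibre has Picard number one.
\begin{proof}
By Theorem \ref{thm:known}, $M_h$ is the variety $U$ attached to $L=h^\perp$, $\Gamma=\Gamma_h$, and $\Sigma=\Delta\cap L$. Proposition \ref{prop:depth} gives
\[
\max\{k_0-1,k_1,k_2+1\}\leq n-2.
\]
The first two assertions follow from Theorem \ref{thm:boundary} and Corollary \ref{cor:complete}. For the last one, choose the curve through a point of Picard number one and apply Remark \ref{rmk:stack}.
\end{proof}
\end{thm}

\begin{rmk}
If $h$ is admissible, every holomorphic function on $M_h$ is therefore constant. For the known deformation classes, $\Lambda$ contains a unimodular hyperbolic plane. Hence, every integer satisfying the two conditions of Definition \ref{def:admissible} is the degree of an admissible class. These degrees contain an arithmetic progression.
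\end{rmk}

To pass from one moduli space to another, we use the following:

\begin{lem}
\label{lem:common}
Let $h_1,h_2\in\Lambda$ be primitive classes of positive square. Then, there is a manifold which occurs both in $M_{h_1}$ and in $M_{h_2}$.
\begin{proof}
We are free to replace $h_2$ by any element of its $\Mon$-orbit, so we may assume that $h_1$ and $h_2$ are linearly independent. Choose a rational isotropic vector $e$ with $(e,h_1)(e,h_2)\neq0$ and a rational vector $y\in e^\perp$ with $y^2(e,h_1)(e,h_2)<0$, in such a way that $h_1,h_2,e,y$ are linearly independent. For all positive multiples $k$ of a suitable integer, the transvection
\[
g(v)\coloneqq v+k(v,e)y-k(v,y)e-\tfrac12k^2y^2(v,e)e
\]
belongs to $\Mon$. The number $t\coloneqq(h_1,gh_2)$ tends to $+\infty$ with $k$.

Let $N$ be the saturation of $\Z h_1+\Z gh_2$, and let $i$ be the index of the latter in $N$. Fix a linear form $f\colon\Lambda\rightarrow\Z$ which vanishes on $h_1,e,y$ but not on $h_2$. The image of $gh_2$ in $N/\Z h_1\simeq\Z$ is $\pm i$, so $i$ divides $f(gh_2)=f(h_2)$. In particular, $i$ is bounded independently of $k$. Set $a\coloneqq h_1^2$ and $c\coloneqq h_2^2$, and take $k$ so large that $t>a+c$ and $t>Ci^2$. Then, $N$ has signature $(1,1)$.

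\smallskip
Let $\delta\in N$ be non-zero with $(\delta,h_1)\geq0\geq(\delta,gh_2)$, and write $i\delta=\alpha h_1+\beta gh_2$ with $\alpha,\beta\in\Z$. The numbers $x\coloneqq a\alpha+t\beta$ and $x'\coloneqq t\alpha+c\beta$ satisfy $x\geq0\geq x'$ and are not both zero. Solving for $\alpha$ and $\beta$ gives $\alpha\leq-1$ and $\beta\geq1$. Hence,
\[
i^2\delta^2=\alpha x+\beta x'\leq x'-x=-(t-a)|\alpha|-(t-c)\beta<-t.
\]
So, $\delta^2<-C$, and $\delta$ is not a wall class. At a very general point of $\D_{h_1}\cap\p(N^\perp_\C)$, the N\'eron--Severi lattice is $N$, and $h_1$ and $gh_2$ lie in the same chamber of the positive cone. By Theorem \ref{thm:known}, they are both ample on a member of $\mathfrak M$ with this period.
\end{proof}
\end{lem}

\begin{thm}
\label{thm:chain}
Let $X_1$ and $X_2$ be projective manifolds in the given deformation class, such that $\NS(X_1)$ and $\NS(X_2)$ contain non-zero isotropic vectors. Then, there are two one-dimensional complete families with a common fibre which contain $X_1$ and $X_2$ respectively. They can be chosen with very general fibre of Picard number one.
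\begin{proof}
Choose markings of $X_1$ and $X_2$ in $\mathfrak M$. Lemma \ref{lem:exist}, applied to the ample cone of $X_i$, gives an admissible polarization $h_i$ on $X_i$. By Lemma \ref{lem:common}, some manifold $X$ occurs both in $M_{h_1}$ and in $M_{h_2}$. By Theorem \ref{thm:curves}, there is a complete curve in $M_{h_i}$ through $X_i$, $X$, and a point of Picard number one. We conclude by Remark \ref{rmk:stack}.
\end{proof}
\end{thm}

\section{Rescaled sublattices and families of higher dimension}
\label{sec:rescaled}
Let $T\subseteq\Lambda$ be a primitive sublattice of signature $(2,n)$, and set $N\coloneqq T^\perp$. The elements of $\Mon$ which act trivially on $N$ form a subgroup $\Gamma_T$ of finite index in $\mathrm O(T)$. For a class $h\in N$ of positive square, set $\D_T\coloneqq\D_h\cap\p(T_\C)$ and
\[
U_T\coloneqq\Gamma_T\Big\backslash\Big(\D_T\setminus\bigcup_{\delta\in\Delta\cap T}\delta^\perp\Big).
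\]
For a good choice of $h$, the wall classes outside of $T$ play no role:

\begin{lem}
\label{lem:generic}
There is a primitive class $h\in N$ of positive square such that the inclusion $\D_T\subseteq\D_h$ induces a quasi-finite morphism $U_T\rightarrow M_h$.
\begin{proof}
The lattice $N$ is hyperbolic. The hyperplanes $v^\perp$ with $v\in N^\vee$ and $-C\leq v^2<0$ are locally finite in its positive cone, so we can choose $h$ outside of them. Let $\delta\in\Delta\cap h^\perp$ be such that $\delta^\perp$ meets $\D_T$, and write $\delta=\delta_N+\delta_T$ with $\delta_N\in N^\vee$ and $\delta_T\in T^\vee$. The vector $\delta_T$ is orthogonal to a positive plane of $T_\R$, so $\delta_T^2\leq0$ and $\delta_N^2\geq-C$. The vector $\delta_N$ is orthogonal to $h$, so it is zero or has negative square. By the choice of $h$, it is zero, and $\delta\in T$.

Hence, the natural morphism $\Gamma_T\backslash\D_T\rightarrow\Gamma_h\backslash\D_h$ sends $U_T$ to $M_h$. It is algebraic with countable fibres, so it is quasi-finite.
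\end{proof}
\end{lem}

\begin{thm}
\label{thm:higher}
For every integer $\rho$ with $5\leq\rho\leq b/2$, there is a complete family of dimension $\rho-4$ whose very general fibre has Picard number $\rho$. If $b\geq8$, there is a complete family of dimension two.
\begin{proof}
Choose a prime $q>\max\{C,2D\}$. If $b$ is even, we also ask that $(-1)^{b/2}\disc\Lambda$ be a square modulo $q$. Then, $\Lambda/q\Lambda$ has a totally isotropic subspace of dimension $\lfloor b/2\rfloor$.

\smallskip
Let $v_1,\ldots,v_\rho\in\Lambda$ reduce to a basis of a totally isotropic subspace modulo $q$, and let $u_1,\ldots,u_\rho\in\Lambda$ span a space of signature $(1,\rho-1)$. For large $k$, the vectors $v_i+kqu_i$ also span a space of signature $(1,\rho-1)$. Let $N$ be its intersection with $\Lambda$. These vectors are independent modulo $q$, so they form a basis of $N\otimes\Z_q$. Thus, the bilinear form of $N$ is divisible by $q$.

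Set $T\coloneqq N^\perp$, which has signature $(2,n)$ with $n=b-\rho-2\geq3$. Let $R\subseteq T$ be negative definite and spanned by wall classes. By Lemma \ref{lem:disc}, its orthogonal complement $P$ in $\Lambda$ is non-degenerate modulo $q$. The space $P/qP$ contains the totally isotropic subspace $N/qN$, so $P$ has rank at least $2\rho$. Hence, for $\Sigma=\Delta\cap T$, all the $k_j$ are at most $b-2\rho$, and
\[
\max\{k_0-1,k_1,k_2+1\}\leq b-2\rho+1<n-(\rho-4).
\]
By Corollary \ref{cor:complete}, there is a complete subvariety of dimension $\rho-4$ through a very general point of $U_T$. The N\'eron--Severi lattice at this point is $N$. The first assertion now follows from Lemma \ref{lem:generic} and Remark \ref{rmk:stack}.

\smallskip
Assume that $b\geq8$, and fix a prime $p\neq q$. A non-degenerate quadratic space over $\Q_p$ embeds in every non-degenerate one whose dimension is larger by at least three. So, $\Lambda\otimes\Q_p$ contains an anisotropic subspace of dimension four. By weak approximation on the Grassmannian, there is a primitive sublattice $T\subseteq\Lambda$ of signature $(2,2)$ which is anisotropic over $\Q_p$ and whose form is divisible by $q$. As $q>C$, it contains no wall class. As it is anisotropic, $U_T=\Gamma_T\backslash\D_T$ is a projective surface. We conclude as before.
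\end{proof}
\end{thm}

\section{Applications}
\label{sec:applications}
In this section, we apply the previous results to the known deformation classes. In each of them, $\Lambda$ contains three orthogonal hyperbolic planes. This gives an upper bound for the largest dimension $\mu$ of a complete family. The corresponding bound for K3 surfaces is due to van der Geer and Katsura \cite{GK}. We argue with rational translates of a product of modular curves, in the spirit of \cite{GMST}.

\begin{prop}
\label{prop:upper}
If $\Lambda_\Q$ has a totally isotropic subspace of dimension three, then $\mu\leq b-5$.
\begin{proof}
Let $h$ be any polarization, and set $L\coloneqq h^\perp$. The space $L_\Q$ has a totally isotropic plane, so it contains a sum $V_0$ of two hyperbolic planes. Suppose that $Z\subseteq\Gamma_h\backslash\D_h$ is complete of codimension at most one, and let $x$ be a smooth point of its preimage $\widetilde Z\subseteq\D_h$.

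For a subspace $V\subseteq L_\R$ of signature $(2,2)$, set $\D_V\coloneqq\D_h\cap\p(V_\C)$. The tangent planes at $x$ of the surfaces $\D_V$ through $x$ span the tangent space of $\D_h$. Hence, one of these surfaces is transverse to $\widetilde Z$ at $x$. The group $\mathrm O(L_\R)$ acts transitively on the subspaces $V$, and $\mathrm O(L_\Q)$ is dense in it. We thus find a rational subspace $V\simeq V_0$ such that $\D_V\cap\widetilde Z$ has positive dimension.

The map $\D_V\rightarrow\Gamma_h\backslash\D_h$ factors through a finite morphism from a product of two non-compact modular curves. The preimage of $Z$ in this affine surface is complete and of positive dimension, which is absurd. Since $\dim\D_h=b-3$, the proposition follows.
\end{proof}
\end{prop}

Let us start with manifolds of generalized Kummer type of dimension $2m\geq4$. Here, $b=7$, and $\Lambda$ is the sum of three unimodular hyperbolic planes and of a lattice $\Z\epsilon$ with $\epsilon^2=-(2m+2)$. It is the orthogonal complement of a primitive vector $v$ of square $2m+2$ in the Mukai lattice $\widetilde\Lambda$, which is unimodular. By the description of wall classes in \cite{Yos,KLM}, for every $\delta\in\Delta$, there is a vector $u\in\widetilde\Lambda\cap(\Q v+\Q\delta)$ such that
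\begin{equation}
\label{eq:wall}
0\leq u^2<(u,v)\leq\tfrac12(v^2+u^2).
\end{equation}
Recall that the \textit{divisibility} of $h$ is the positive generator of $(h,\Lambda)$. The classes $(2m+2)x+\epsilon$, with $x\in\epsilon^\perp$ and $x^2>0$, are primitive of positive square and have divisibility $2m+2$.

\begin{thm}
\label{thm:kummer}
For manifolds of generalized Kummer type of dimension $2m\geq4$, we have $\mu=2$. If $h$ has divisibility $2m+2$, every finite subset of $M_h$ lies on a complete surface.
\begin{proof}
Proposition \ref{prop:upper} gives $\mu\leq2$. Let $h$ be of divisibility $2m+2$, so that $h/(2m+2)$ generates $\Lambda^\vee/\Lambda$. We claim that no wall class $\delta$ is orthogonal to $h$.

Let $u$ be as in \eqref{eq:wall}. These inequalities imply $0<(u,v)<v^2$. Hence, the projection
\[
u'\coloneqq u-\frac{(u,v)}{v^2}\,v
\]
lies in $\Lambda^\vee$ but not in $\Lambda$. It is a rational multiple of $\delta$. If $(\delta,h)=0$, then $u'$ pairs integrally with $\Lambda$ and with $h/(2m+2)$, hence with $\Lambda^\vee$. This forces $u'\in\Lambda$, a contradiction.

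By Theorem \ref{thm:known}, $M_h$ is therefore the whole fourfold $\Gamma_h\backslash\D_h$. We conclude by Corollary \ref{cor:complete}, applied with $\Sigma=\emptyset$ and $d=2$.
\end{proof}
\end{thm}

The manifolds of type $\mathrm{OG6}$, $\mathrm{K3}^{[m]}$, and $\mathrm{OG10}$ have second Betti number $8$, $23$, and $24$. Theorems \ref{thm:curves} and \ref{thm:chain} apply to all of them. From Theorem \ref{thm:higher} and Proposition \ref{prop:upper}, we get the following:

\begin{cor}
We have $2\leq\mu\leq3$ for the type $\mathrm{OG6}$, $7\leq\mu\leq18$ for the type $\mathrm{K3}^{[m]}$ with $m\geq2$, and $8\leq\mu\leq19$ for the type $\mathrm{OG10}$. \qed
\end{cor}

\begin{rmk}
We do not determine $\mu$ in these three cases. The upper bounds make no use of the wall classes, and we have no reason to expect them to be sharp.
\end{rmk}

\end{document}
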